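\documentclass[a4paper,10pt]{article}
\usepackage[left=2.8cm,right=2.8cm,bottom=2.5cm,top=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,bm}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\vc}[1]{\bm{#1}}
\newcommand{\tpl}{\mathsf{w}}
\newcommand{\ha}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short existence proof for the Kirchhoff--Plateau problem}
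\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed elastic rod of finite thickness that carries a liquid film is expected to settle into a shape of least total energy. We give a short proof that such a shape exists in the model of Giusteri, Lussardi \& Fried, and that its film is a rectifiable Almgren minimal set. The film is treated by following the chambers into which it cuts a small ball. One comparison argument and textbook facts about sets of finite perimeter then suffice: no solution of the Plateau problem, monotonicity formula, or rectifiability theorem for measures is invoked. The proof covers every homotopic spanning condition that persists under small deformations of the rod, including the one used in later accounts of the theorem. Persistence is tacitly assumed in the original proof and cannot be dropped. We show by an example that, with the spanning condition as first printed, a minimizer need not exist.
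\end{abstract}

\section{Introduction}

A soap film pulls on the wire that supports it. In the Plateau problem the wire is rigid and this force has no effect. If the wire is flexible, as in the experiments of Giomi \& Mahadevan \cite{GioMah12}, its shape becomes one of the unknowns. Giusteri, Lussardi \& Fried \cite{GLF17} modeled such a wire as a Kirchhoff rod of finite thickness, which may touch but not penetrate itself, and the film as a set that meets a prescribed family of closed curves, in the manner of Harrison \& Pugh \cite{HarPug16}. Their main theorem \cite[Theorem 3.6]{GLF17} asserts that the total energy has a minimizer and that the corresponding film is minimal in the sense of Almgren \cite{Alm76}.

Their proof draws on two substantial sources. The weak closure of the constraints on the rod is taken from Schuricht \cite{Sch02}. The work of De Lellis, Ghiraldin \& Maggi \cite{DGM17} is used twice: their existence theorem supplies an optimal film for each rod in a minimizing sequence, and the proof of their compactness theorem is then repeated for a moving boundary. That proof passes through a density bound, a monotonicity formula, the rectifiability theorem of Preiss \cite{Pre87}, and a blow-up. It also requires a preliminary reduction to rectifiable competitors. De Lellis, De Rosa \& Ghiraldin \cite{DDG19} replaced monotonicity and Preiss's theorem by a slicing argument for sets of finite perimeter, and De Rosa \& Lussardi \cite{DeRLus22} carried this over to elastic rods. In that version the density bound, rectifiability, and lower semicontinuity remain three separate arguments.

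We obtain rectifiability and lower semicontinuity in a single step. Nearly optimal films cut any ball away from the rod into chambers. In the limit, the chambers form a partition of the ball and the area measures converge to a measure $\mu$, which dominates the area of the interfaces of that partition. A short differential inequality shows that no limiting chamber has density one at a point of $\spt\mu$. Hence $\spt\mu$ consists of interfaces, up to a negligible set, and nothing more is needed. The approximating films need be neither optimal nor rectifiable, so the problem with a rigid boundary does not have to be solved first. The constraints on the rod are also treated directly, with the intermediate value theorem replacing the injectivity theorem \cite[Theorem 2.3]{GLF17}.

Several ingredients are borrowed. The comparison surface is the cup competitor of De Lellis, Ghiraldin \& Maggi \cite{DGM17}, in a form close to that of De Lellis, De Rosa \& Ghiraldin \cite{DDG19}. Lemma~\ref{lem:surgery} and the first step of Lemma~\ref{lem:film} are condensed versions of arguments in \cite{DGM17}. Limits of partitions induced by spanning sets appear in the closure theorems of Maggi, Novack \& Restrepo \cite{MNR23}, and the differential inequality is of the kind that De Giorgi used for density estimates. The simplification comes from applying that inequality to the limiting chambers, with $\mu$ in the place of the perimeter.

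The statement of the theorem needs one correction. In \cite{GLF17} the film must meet every curve that is not contractible in the complement of the rod, and the proof of \cite[Lemma 3.5]{GLF17} takes for granted that such a curve remains noncontractible for nearby rods. This fails when a hole is created by self-contact, and we show that the theorem, read literally, fails with it. De Rosa \& Lussardi \cite{DeRLus22} use instead the curves that link the midline once, as do Bevilacqua, Lussardi \& Marzocchi \cite{BLM24} in their account of \cite{GLF17}. We prove the theorem, with the same energy, constraints, and conclusions, for \emph{every} spanning condition that has the missing persistence property. This includes the linking condition and the largest persistent part of the original condition.

Section~\ref{sec:formulation} describes the model and contains the lemma on the rod. Section~\ref{sec:existence} contains two lemmas on the film and the main result, Theorem~\ref{thm:main}. The counterexample, on which the existence proof does not depend, is given in Section~\ref{sec:example}.

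\section{Formulation of the problem}\label{sec:formulation}

We write $|A|$ for the volume of $A\subset\R^3$ and $\ha^2$ for the two-dimensional Hausdorff measure. Balls are open.

\subsection{The bounding loop and its energy}

Fix a length $L>0$, an exponent $p$ in $(1,\infty)$, and clamping parameters consisting of a point $\vc x_0$ and orthogonal unit vectors $\vc t_0$ and $\vc d_0$. A triple $\tpl=(\kappa_1,\kappa_2,\omega)$ in $V:=L^p([0,L];\R^3)$ determines a midline $\vc x$ and an orthonormal frame $(\vc t,\vc d,\vc b)$, with $\vc b=\vc t\times\vc d$, through the linear system
\begin{equation}\label{eq:ode}
\vc x'=\vc t\,,\qquad \vc t'=\kappa_1\vc d+\kappa_2\vc b\,,\qquad
\vc d'=\omega\vc b-\kappa_1\vc t\,,\qquad \vc b'=-\kappa_2\vc t-\omega\vc d\,,
\end{equation}
with $(\vc x,\vc t,\vc d)(0)=(\vc x_0,\vc t_0,\vc d_0)$. The reference body is a compact set $\Omega\subset[0,L]\times\R^2$ whose cross-sections $\mathcal A(s)$ all contain the disk of radius $\eta>0$ about the origin. This is how we read the standing assumptions of \cite{GLF17} that the loop is compact and of nonvanishing thickness; the radius $\eta$ appears explicitly in \cite{DeRLus22}. The loop occupies the compact set $\Lambda[\tpl]:=\vc p[\tpl](\Omega)$, where
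\[
\vc p[\tpl](s,\zeta_1,\zeta_2):=\vc x(s)+\zeta_1\vc d(s)+\zeta_2\vc b(s)\,.
\]
By \eqref{eq:ode}, the Jacobian determinant of this map is\footnote{The expression printed for this determinant in \cite{GLF17} corresponds to a different labeling of $\kappa_1$ and $\kappa_2$.}
$J[\tpl]=1-\zeta_1\kappa_1-\zeta_2\kappa_2$.

The energy of the loop is
\[
E_\mathrm{loop}(\tpl):=\int_0^Lf(\tpl(s),s)\,ds+E_\mathrm g(\tpl)\,,\qquad
E_\mathrm g(\tpl):=-\int_\Omega\rho\,\vc g\cdot\vc p[\tpl]\,.
\]
Here $\rho$ is an integrable mass density and $\vc g$ is a constant vector. The function $f:\R^3\times[0,L]\to\R\cup\{+\infty\}$ is continuous and convex in its first argument, measurable in its second, and satisfies $f(\mathsf a,s)\ge C_1|\mathsf a|^p+C_2$ with $C_1>0$.

\subsection{The constraints}

The admissible set $U$ consists of those $\tpl$ in $V$ that satisfy the following conditions.
\begin{itemize}
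\item[(U1)] \emph{Non-interpenetration:} $J[\tpl]\ge0$ on $\{s\}\times\mathcal A(s)$ for almost every $s$, and $\int_\Omega J[\tpl]\le|\Lambda[\tpl]|$.
\item[(U2)] \emph{Closure:} $\vc x(L)=\vc x_0$, $\vc t(L)=\vc t_0$, and $\vc d(L)$ is obtained by rotating $\vc d_0$ about $\vc t_0$ through a prescribed angle.
\item[(U3)] \emph{Link type:} for small $\epsilon>0$, the curve $\vc x+\epsilon\vc d$, closed up by the corresponding circular arc about $\vc x_0$ in the normal plane, has a prescribed linking number with $\vc x$.
\item[(U4)] \emph{Knot type:} $\vc x$ is isotopic to a prescribed closed curve $\vc\ell$.
\end{itemize}
In \cite{GLF17} the first half of (U1) is imposed, equivalently, through an energy term with values $0$ and $+\infty$. The second half is the condition of Ciarlet \& Ne\v cas \cite{CiaNec87}. Of the isotopy relation in (U4), defined in \cite[Definition 2.2]{GLF17}, we use only that it is preserved when $\vc x$ is moved by an isotopy of $\R^3$.

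\subsection{The liquid film and the spanning condition}

A \emph{test curve} is a smooth embedding of the circle into $\R^3$. A \emph{spanning class} for a compact set $\Lambda$ is a family $\cC$ of test curves in $\R^3\setminus\Lambda$ that is closed under homotopy in $\R^3\setminus\Lambda$. A relatively closed subset $S$ of $\R^3\setminus\Lambda$ is \emph{$\cC$-spanning} if it meets every curve of $\cC$. It then also meets every continuous closed curve homotopic to one of $\cC$, because $S\cup\Lambda$ is closed and test curves are uniformly dense. We set
\[
m(\Lambda,\cC):=\inf\big\{\ha^2(S):S\text{ is $\cC$-spanning}\big\}\,.
\]

We understand Almgren minimality as in \cite{DGM17}, from which \cite{GLF17} takes it. A set $M$ of finite area with $M=\spt(\ha^2\res M)\setminus\Lambda$ is \emph{$(\mathbf M,0,\infty)$-minimal} in $\R^3\setminus\Lambda$ if $\ha^2(M)\le\ha^2(\varphi(M))$ whenever $\varphi:\R^3\to\R^3$ is Lipschitz, maps a ball with closure in $\R^3\setminus\Lambda$ into itself, and fixes all other points.

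\begin{defn}
A \emph{spanning rule} assigns to each $\tpl$ in $U$ a spanning class $\cC[\tpl]$ for $\Lambda[\tpl]$. It is \emph{persistent} if, whenever $\tpl_k\wto\tpl$ in $U$, each curve of $\cC[\tpl]$ belongs to $\cC[\tpl_k]$ for all large $k$.
\end{defn}

Three rules $\cL\subset\cN\subset\cD$ are of interest. A test curve in $\R^3\setminus\Lambda[\tpl]$ belongs to
\begin{itemize}
\item $\cL[\tpl]$ if its linking number with the midline is $\pm1$;
\item $\cN[\tpl]$ if it is not contractible in the complement of the midline;
\item $\cD[\tpl]$ if it is not contractible in the complement of $\Lambda[\tpl]$.
\end{itemize}
The rule printed in \cite{GLF17} is $\cD$, and that of \cite{BLM24,DeRLus22} is $\cL$. If $\Lambda[\tpl]$ is a tubular neighborhood of its midline, without self-contact, then $\cN[\tpl]=\cD[\tpl]$. A union of persistent rules is persistent, so there is a largest persistent rule $\cD^*$ contained in $\cD$. By the next lemma, $\cD^*$ contains $\cN$.

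\subsection{The minimization problem}

Given a surface tension $\sigma>0$ and a spanning rule $\cC$, the Kirchhoff--Plateau problem is to minimize over $U$ the energy
\[
E_\mathrm{KP}(\tpl):=E_\mathrm{loop}(\tpl)+2\sigma\,m(\Lambda[\tpl],\cC[\tpl])\,.
\]
Everything we need about the rod is in the following lemma. The weak closure of $U$ is due to Schuricht \cite{Sch02}; see also Gonzalez, Maddocks, Schuricht \& von der Mosel \cite{GMSM02}.

\begin{lem}\label{lem:rod}
If $\tpl_k\in U$ and $\tpl_k\wto\tpl$ in $V$, then $\vc p[\tpl_k]\to\vc p[\tpl]$ uniformly on $\Omega$ and $\tpl\in U$. Moreover, the rules $\cL$ and $\cN$ are persistent.
\end{lem}

\begin{proof}
\emph{Step 1: convergence.} The frames of the $\tpl_k$ are bounded in $W^{1,p}$, hence precompact for uniform convergence. Every limit solves the integral form of \eqref{eq:ode} with coefficients $\tpl$. By uniqueness, the frames, the midlines $\vc x_k$, and the maps $\vc p[\tpl_k]$ converge uniformly to those of $\tpl$. In particular, $\tpl$ satisfies (U2).

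Every neighborhood of the compact set $\Lambda[\tpl]$ contains $\Lambda[\tpl_k]$ for large $k$. Since $J$ is affine in $\tpl$, it follows that
\[
\int_\Omega J[\tpl]=\lim_k\int_\Omega J[\tpl_k]\le\limsup_k|\Lambda[\tpl_k]|\le|\Lambda[\tpl]|\,.
\]
The sign condition on $J$ defines a closed convex subset of $V$, so $\tpl$ satisfies (U1).

\emph{Step 2: disjointness of normal disks.} For any rod satisfying (U1) and (U2), we claim that the disks
\[
\Delta(s):=\{\vc x(s)+\vc v:\vc v\perp\vc t(s),\ |\vc v|<\eta\}\,,\qquad s\in\R/L\mathbb Z\,,
\]
are pairwise disjoint. The area formula applies to $\vc p$, which becomes Lipschitz after the change of variable $s\mapsto\int_0^s(1+|\tpl|)$. Thus (U1) implies that almost every point has at most one preimage in $\Omega$. It also implies that $|\vc t'|\le1/\eta$.

Suppose that $\vc y\in\Delta(a)\cap\Delta(b)$ with $a\ne b$. Choose disjoint closed arcs centered at $a$ and $b$ on which $|\vc y-\vc x(s)|<\eta$. The Lipschitz function $s\mapsto(\vc y-\vc x(s))\cdot\vc t(s)$ vanishes at $a$ and $b$, and on both arcs its derivative is at most $-1+|\vc y-\vc x(s)|/\eta<0$. It therefore has opposite signs at the two ends of each arc. These signs and the bound $|\vc y-\vc x(s)|<\eta$ survive a small change of $\vc y$. By the intermediate value theorem, every point near $\vc y$ lies in two different disks and so has two preimages, a contradiction.

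\emph{Step 3: topology.} By Step 2, the curve in (U3) misses the midline for every $\epsilon$ in $(0,\eta)$, both for $\tpl_k$ and for $\tpl$. All link types can thus be computed with $\epsilon=\eta/2$, and (U3) passes to the uniform limit.

Also by Step 2, $\vc x$ is a $C^1$ embedding of the circle, hence bi-Lipschitz. Since $\vc x_k\to\vc x$ in $C^1$, the maps $\vc x(s)\mapsto\vc x_k(s)-\vc x(s)$ have supremum norms and Lipschitz constants tending to zero. Componentwise Lipschitz extension and truncation give maps $\vc u_k:\R^3\to\R^3$ with the same properties. For large $k$, the maps $\id+\tau\vc u_k$, $0\le\tau\le1$, form an isotopy of $\R^3$ carrying $\vc x$ to $\vc x_k$. This proves (U4).

Finally, let $\gamma$ be a test curve that misses $\Lambda[\tpl]$. For large $k$, it misses $\Lambda[\tpl_k]$ and is linearly homotopic to $(\id+\vc u_k)\circ\gamma$ in the complement of $\vc x_k$. Hence its linking number with the midline, and whether it is contractible in the complement of the midline, are the same for $\vc x_k$ as for $\vc x$.
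\end{proof}

\section{Existence of minimizers}\label{sec:existence}

We use four standard facts, all found in the book of Ambrosio, Fusco \& Pallara \cite{AFP00}. Let $B$ be a ball, and write $P(Q;\cdot)$ and $\de^*Q$ for the perimeter measure and the reduced boundary of a set $Q$ in $B$. A \emph{Caccioppoli partition} of $B$ is a countable partition $\{Q^i\}$, up to sets of zero volume, with $\sum_iP(Q^i;B)<\infty$.
\begin{itemize}
\item[(F1)] An open set $Q$ with $\ha^2(\de Q)<\infty$ has finite perimeter. If $Q$ has finite perimeter, then $\de^*Q$ is countably $\ha^2$-rectifiable, $P(Q;\cdot)=\ha^2\res\de^*Q$, and $Q$ has density $1/2$ at each point of $\de^*Q$. The perimeter in an open set is lower semicontinuous under convergence in measure \cite[Sections 3.3 and 3.5]{AFP00}.
\item[(F2)] There is a constant $c$ such that $\min\{|B\cap Q|,|B\setminus Q|\}^{2/3}\le c\,P(Q;B)$ for all $B$ and $Q$ \cite[Section 3.4]{AFP00}.
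\item[(F3)] A sequence of Caccioppoli partitions $\{Q_k^i\}_i$ of $B$, each ordered by decreasing volume and with $\sup_k\sum_iP(Q^i_k;B)<\infty$, has a subsequence along which $Q^i_k\to Q^i$ in measure for every $i$, where $\{Q^i\}$ is a Caccioppoli partition \cite[Theorem 4.19]{AFP00}.
\item[(F4)] For a Caccioppoli partition, $\ha^2$-almost every point of $B$ either is a point of density one of some $Q^i$ or lies in $\de^*Q^i\cap\de^*Q^j$ for some $i\ne j$ \cite[Theorem 4.17]{AFP00}.
\end{itemize}

We first check that two local modifications preserve the spanning condition.

\begin{lem}\label{lem:surgery}
Let $\cC$ be a spanning class for $\Lambda$ and let $S$ be $\cC$-spanning with $\ha^2(S)<\infty$. Let $B'$ and $B$ be balls with $\overline{B'}\subset B$ and $\overline B\cap\Lambda=\emptyset$. Then the following sets are $\cC$-spanning:
\begin{itemize}
\item[\rm(i)] $(S\setminus B')\cup(\de B'\setminus Q)$, where $Q$ is any connected component of $B\setminus S$;
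\item[\rm(ii)] $\varphi(S)$, where $\varphi:\R^3\to\R^3$ is continuous, maps $B'$ into itself, and fixes all other points.
\end{itemize}
\end{lem}

\begin{proof}
Let $S'$ be either set. It is relatively closed in $\R^3\setminus\Lambda$ and contains $S\setminus B'$. Suppose that some $\gamma$ in $\cC$ misses $S'$, so that it meets $S$ only inside $B'$. The curve $\gamma$ is not contained in $B'$, since otherwise it could be contracted to a point of $B\setminus S$. Hence $\gamma^{-1}(B')$ is a union of disjoint open arcs, finitely many of which cover the compact set $\gamma^{-1}(S)$.

Let $a,b\in\de B'\setminus S'$ be the endpoints of one such arc of $\gamma$. We claim that they lie in the same component of $B\setminus S$. In case (i), both lie in $Q$. In case (ii), let $A$ be the component containing $a$, so that $\de A\subset S\cup\de B$. Throughout the linear homotopy from $\varphi$ to the identity, $a$ and $b$ have no preimages other than themselves, and neither lies on $\de A$. The Brouwer degree therefore satisfies
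\[
\deg(\varphi,A,a)=1\qquad\text{and}\qquad\deg(\varphi,A,b)=\mathbf 1_A(b)\,.
\]
The arc joins $a$ to $b$ without meeting $\varphi(\de A)\subset S'\cup\de B$. So the two degrees agree and $b\in A$.

Now replace each of the finitely many arcs by a path in $B\setminus S$ with the same endpoints. The new curve misses $S$ and, since $B$ is convex, is homotopic to $\gamma$. This is a contradiction.
\end{proof}

The next lemma is the core of the proof.

\begin{lem}\label{lem:film}
Let $\cC_k$ and $\cC$ be spanning classes for compact sets $\Lambda_k$ and $\Lambda$. Assume that each compact set disjoint from $\Lambda$ is disjoint from $\Lambda_k$ for large $k$, and that each curve of $\cC$ belongs to $\cC_k$ for large $k$. If
\[
m_\infty:=\liminf_km(\Lambda_k,\cC_k)<\infty\,,
\]
then there is a countably $\ha^2$-rectifiable $\cC$-spanning set $M$ with $\ha^2(M)\le m_\infty$. In the case of equality, $M=\spt(\ha^2\res M)\setminus\Lambda$.
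\end{lem}

\begin{proof}
Pass to a subsequence realizing the lower limit, and choose $\cC_k$-spanning sets $S_k$ with
\begin{equation}\label{eq:almost}
\ha^2(S_k)\le m(\Lambda_k,\cC_k)+1/k\,.
\end{equation}
Along a further subsequence, the measures $\mu_k:=\ha^2\res S_k$ converge weakly$^*$ to a Radon measure $\mu$ with $\mu(\R^3)\le m_\infty$. Set $M:=\spt\mu\setminus\Lambda$.

\emph{Step 1: $M$ is $\cC$-spanning.} Suppose that some $\gamma$ in $\cC$, of length $l$, misses $M$. Then a closed $\epsilon$-neighborhood $N$ of $\gamma$ misses $\Lambda\cup\spt\mu$, and so $\mu_k(N)\to0$. For large $k$, all translates $\gamma+\vc v$ with $|\vc v|<\epsilon$ belong to $\cC_k$ and thus meet $S_k$. In other words, the set of differences $(S_k\cap N)-\gamma$ contains a ball of radius $\epsilon$.

On the other hand, if a set $A$ has diameter at most $\delta\le l$, then $A-\gamma$ is covered by at most $2l/\delta$ sets of diameter at most $2\delta$. Its volume is thus at most $Cl\delta^2$, with $C$ an absolute constant. Summing over fine covers of $S_k\cap N$ gives $|(S_k\cap N)-\gamma|\le C'l\,\mu_k(N)\to0$, a contradiction.

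\emph{Step 2: the limiting chambers.} Fix a ball $B$ with $\overline B\cap\Lambda=\emptyset$, and take $k$ so large that $\overline B\cap\Lambda_k=\emptyset$. List the components of the open set $B\setminus S_k$ by decreasing volume as $Q_k^1,Q_k^2,\dots$, adding empty sets if there are finitely many. Their boundaries lie in $S_k\cup\de B$, and at most two of them can have density $1/2$ at any given point. By (F1),
\[
\sum_iP(Q_k^i;\cdot)\le2\mu_k\qquad\text{in }B\,.
\]
By (F3), a subsequence of these partitions converges to a Caccioppoli partition $\{Q^i\}$ of $B$. The subsequence depends on $B$, but $\mu$ does not. Lower semicontinuity of the perimeter gives $\sum_iP(Q^i;O)\le2\mu(\overline O)$ for every open $O\subset B$. Letting $O$ shrink to an arbitrary compact set, we obtain the inequality of measures
\begin{equation}\label{eq:perimeter}
\sum_iP(Q^i;\cdot)\le2\mu\qquad\text{in }B\,.
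\end{equation}

\emph{Step 3: no $Q^i$ has density one at a point of $M\cap B$.} Suppose that $Q^i$ has density one at $\vc y\in M\cap B$. For small $r$, let $B_r$ be the ball of radius $r$ about $\vc y$. Then $v(r):=|B_r\setminus Q^i|$ is a Lipschitz function with $v(r)=o(r^3)$. By Lemma~\ref{lem:surgery}(i) and \eqref{eq:almost}, for large $k$,
\[
\mu_k(B_r)\le\ha^2(\de B_r\setminus Q^i_k)+1/k\,.
\]
Integrating over the radii between $r$ and $r+h$ and letting $k\to\infty$, we find that
\[
h\,\mu(B_r)\le v(r+h)-v(r)\,.
\]
Hence $\mu(B_r)\le v'(r)$ for almost every $r$. Since $\vc y\in\spt\mu$, it also follows that $v(r)>0$ for $r>0$. Combining this with (F2) and \eqref{eq:perimeter} gives, for almost every small $r$,
\begin{equation}\label{eq:key}
v(r)^{2/3}\le c\,P(Q^i;B_r)\le2c\,\mu(B_r)\le2c\,v'(r)\,.
\end{equation}
Thus $(v^{1/3})'\ge1/(6c)$, and so $v(r)\ge r^3/(6c)^3$. This contradicts $v(r)=o(r^3)$.

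\emph{Step 4: conclusion.} By Step 3 and (F4), $\ha^2$-almost every point of $M\cap B$ lies in two of the sets $\de^*Q^i$. Therefore $M\cap B$ is countably $\ha^2$-rectifiable and, by \eqref{eq:perimeter},
\[
2\,\ha^2\res M\le\sum_iP(Q^i;\cdot)\le2\mu\qquad\text{in }B\,.
\]
Countably many such balls cover $\R^3\setminus\Lambda$. Hence $M$ is countably $\ha^2$-rectifiable, $\ha^2\res M\le\mu$, and $\ha^2(M)\le\mu(\R^3)\le m_\infty$. If $\ha^2(M)=m_\infty$, then $\ha^2\res M=\mu$, which gives the last assertion.
\end{proof}

\begin{thm}[Existence of a solution]\label{thm:main}
Let the clamping parameters, the gluing angle, the link type, and the curve $\vc\ell$ be given. Let $\cC$ be any persistent spanning rule, such as $\cL$, $\cN$, or $\cD^*$. If $E_\mathrm{KP}$ is finite at some element of $U$, then it has a minimizer $\tpl$ in $U$. Moreover, the infimum $m(\Lambda[\tpl],\cC[\tpl])$ is attained by a $\cC[\tpl]$-spanning set $M$ that is countably $\ha^2$-rectifiable and $(\mathbf M,0,\infty)$-minimal in $\R^3\setminus\Lambda[\tpl]$.
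\end{thm}

\begin{proof}
Let $\{\tpl_k\}$ be a minimizing sequence. All clamped rods lie in a fixed ball, so $E_\mathrm g$ is bounded. The growth condition on $f$ then bounds both $\|\tpl_k\|_{L^p}$ and $m_k:=m(\Lambda[\tpl_k],\cC[\tpl_k])$. Along a subsequence $\tpl_k\wto\tpl$, and Lemma~\ref{lem:rod} shows that $\tpl\in U$ and that $\vc p[\tpl_k]\to\vc p[\tpl]$ uniformly. In particular, $E_\mathrm g(\tpl_k)\to E_\mathrm g(\tpl)$. The elastic term is convex and, by Fatou's lemma, strongly lower semicontinuous, so it is weakly lower semicontinuous.

Uniform convergence and persistence give the two hypotheses of Lemma~\ref{lem:film}. The rectifiable $\cC[\tpl]$-spanning set $M$ provided by that lemma satisfies
\[
\inf_UE_\mathrm{KP}\le E_\mathrm{KP}(\tpl)\le E_\mathrm{loop}(\tpl)+2\sigma\ha^2(M)
\le\liminf_kE_\mathrm{loop}(\tpl_k)+2\sigma\liminf_km_k\le\inf_UE_\mathrm{KP}\,.
\]
Equality holds throughout. Thus $\tpl$ is a minimizer and $\ha^2(M)=m(\Lambda[\tpl],\cC[\tpl])=\liminf_km_k$. The $(\mathbf M,0,\infty)$-minimality of $M$ now follows from Lemma~\ref{lem:surgery}(ii) and the last assertion of Lemma~\ref{lem:film}.
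\end{proof}

\section{Nonexistence without persistence}\label{sec:example}

We now show that Theorem~\ref{thm:main} does not extend to the rule $\cD$. The preferred shape of the rod will be the outline of a horseshoe whose two tips touch. The rule $\cD$ forces the film to cover the hole between the arms when the tips are in contact, but not when they are slightly apart.

\begin{thm}[Failure of existence for the rule $\cD$]\label{thm:example}
Let all cross-sections be the closed unit disk. There are a length $L$ and data for {\rm(U2)--(U4)} with the following property. For every choice of $p$, $\sigma$, $\rho$, and $\vc g$, there is a density $f$ as in Section~\ref{sec:formulation} for which the infimum of $E_\mathrm{KP}$ over $U$, with the rule $\cD$, is finite and not attained.
\end{thm}

\begin{proof}
Write $m(\tpl):=m(\Lambda[\tpl],\cD[\tpl])$, and identify $\R^2$ with the horizontal plane $\R^2\times\{0\}$.

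\emph{Step 1: the horseshoes.} Let $\Sigma_5$ be the longer arc of the circle $|z|=5$ with endpoints $(-4,\pm3)$, and let $\lambda$ be its length. For $R$ slightly larger than $5$, let $\Sigma_R$ be the circular arc with length $\lambda$, center $(5-R,0)$, and midpoint $(5,0)$. The distance between its endpoints is $2R\sin(\lambda/(2R))$, which equals $6$ for $R=5$ and exceeds $6$ for $R>5$. Put $\delta_R(z):=\operatorname{dist}(z,\Sigma_R)$ for $z\in\R^2$. The nearest point of $\Sigma_R$ is unique where $\delta_R<3$ and, if $R>5$, also where $\delta_R=3$.

The curve $\{\delta_R=2\}$ is a $C^1$ Jordan curve made of four circular arcs of radii $R+2$, $2$, $R-2$, and $2$. Its length is $L:=2\lambda+4\pi$, independently of $R$. Take it as a midline, starting at $(7,0)$ in the direction $(0,1)$, with $\vc d$ constant and vertical. This defines piecewise constant densities $\tpl_R$ with $|\tpl_R|\le1/2$, and $\tpl_R\to\tpl_5$ in $L^p$ as $R\downarrow5$. The map $\vc p[\tpl_R]$ has positive Jacobian, is injective in the interior of $\Omega$, and has image
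\[
\Lambda[\tpl_R]=\big\{(z,h):(\delta_R(z)-2)^2+h^2\le1\big\}\,.
\]
Hence all the $\tpl_R$ belong to the same set $U$, that of unknotted rods with gluing angle and link type zero. The planar region $F_R:=\{\delta_R<1\}$ has area $\alpha:=2\lambda+\pi$.

\emph{Step 2: an upper bound.} Let $R>5$. The compact set $K:=\Lambda[\tpl_R]\cup F_R$ projects onto the closed Jordan domain $\{\delta_R\le3\}$, and its vertical sections are intervals. So $\R^3\setminus K$ is the union of the open sets $O_+$ and $O_-$ of points whose upward, respectively downward, vertical half-line misses $K$. Each is simply connected, because any compact subset can be slid vertically within it into a half-space that misses $K$. Their intersection $\{\delta_R>3\}\times\R$ is connected. By van Kampen's theorem, $\R^3\setminus K$ is simply connected. Thus $F_R$ is $\cD[\tpl_R]$-spanning, and
\begin{equation}\label{eq:upper}
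m(\tpl_R)\le\alpha\qquad\text{for }R>5\,.
\end{equation}

\emph{Step 3: lower bounds.} Let $\tpl\in U$, and let $Z\subset\R^2$ be bounded and open. Suppose that, for each $z$ in $Z$, the vertical line through $z$ misses $\Lambda[\tpl]$ and some closed curve in $\Lambda[\tpl]$ has nonzero winding number about that line. We claim that $m(\tpl)\ge\ha^2(Z)$.

Let $S$ be $\cD[\tpl]$-spanning with finite area. For large $T$ and $z=(z_1,z_2)$ in $Z$, the boundary of the rectangle with vertices $(z_1,z_2,\pm(T+z_1))$ and $(T+z_1,z_2,\pm(T+z_1))$ misses $\Lambda[\tpl]$ and links a curve in it. It therefore meets $S$. As $z$ varies, each side lies on a family of parallel lines parametrized isometrically by $z$, and three of the sides stay outside the ball $B_{T/2}$ about the origin. Orthogonal projections do not increase $\ha^2$, so
\[
\ha^2(Z)\le\ha^2(S)+3\,\ha^2(S\setminus B_{T/2})\,.
\]
Letting $T\to\infty$ proves the claim.

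The circle $|z|=4$ lies in $\Lambda[\tpl_5]$, since $1\le\delta_5\le3$ on it. For $\tpl_5$ we may therefore take $Z=F_5\cup\{|z|<2\}$. For an arbitrary $\tpl$ in $U$, let $\theta$ be the uniform distance between the midlines of $\tpl$ and $\tpl_5$. If $\theta<1$, we may take $Z=\{\delta_5<1-\theta\}$, with the midline of $\tpl$ as the winding curve. This set has area $2\lambda(1-\theta)+\pi(1-\theta)^2\ge\alpha(1-2\theta)$. We conclude that
\begin{equation}\label{eq:lower}
m(\tpl_5)\ge\alpha+4\pi\qquad\text{and}\qquad m(\tpl)\ge\alpha(1-2\theta)\,,
\end{equation}
the second inequality being trivial for $\theta\ge1$.

\emph{Step 4: the elastic energy.} Let $X$ and $X_5$ be the rotation matrices whose columns are the frames of $\tpl$ and $\tpl_5$. By \eqref{eq:ode}, $(XX_5^{\mathsf T})'$ has operator norm $|\tpl-\tpl_5|$, so $\|X-X_5\|\le\|\tpl-\tpl_5\|_{L^1}$ on $[0,L]$. It follows that
\[
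\theta\le L\|\tpl-\tpl_5\|_{L^1}\qquad\text{and}\qquad
|E_\mathrm g(\tpl)-E_\mathrm g(\tpl_5)|\le G\|\tpl-\tpl_5\|_{L^1}\,,
\]
where $G:=(L+1)|\vc g|\,\|\rho\|_{L^1}$. The density
\[
f(\mathsf a,s):=(G+4\sigma\alpha L)\,|\mathsf a-\tpl_5(s)|+|\mathsf a-\tpl_5(s)|^p
\]
meets all the requirements of Section~\ref{sec:formulation}. With $e:=E_\mathrm g(\tpl_5)+2\sigma\alpha$, the bounds \eqref{eq:lower} give
\[
E_\mathrm{KP}(\tpl_5)\ge e+8\pi\sigma\qquad\text{and}\qquad
E_\mathrm{KP}(\tpl)\ge e+\|\tpl-\tpl_5\|_{L^p}^p\quad\text{for all }\tpl\in U\,.
\]
Hence $E_\mathrm{KP}>e$ everywhere on $U$. By \eqref{eq:upper}, however, $E_\mathrm{KP}(\tpl_R)\to e$ as $R\downarrow5$.
\end{proof}

\section{Concluding remarks}

The analytic difficulty of the Kirchhoff--Plateau problem has been reduced to the chain of inequalities \eqref{eq:key}, which places the limit measure between the perimeter of a chamber and the derivative of the volume of its complement. The argument takes place in balls that stay away from the rod, so a moving boundary costs no more than a fixed one. Applied to constant sequences, Lemmas~\ref{lem:surgery} and \ref{lem:film} also produce a rectifiable Almgren minimal film for any fixed rod and any spanning class with finite infimum, $\cD[\tpl]$ included. This recovers \cite[Theorem 3.2]{GLF17}.

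For the rule $\cD$, then, only the minimization over the rod can fail. Since $\cD^*\subset\cD$, the energy computed with $\cD$ is never smaller than that computed with $\cD^*$. A minimizer $\tpl$ given by Theorem~\ref{thm:main} for $\cD^*$ therefore solves the problem exactly as printed in \cite{GLF17} whenever $\cD^*[\tpl]=\cD[\tpl]$. This is the case, for instance, if the optimal rod is a tubular neighborhood of its midline. In the example of Section~\ref{sec:example}, the two rules differ by a hole that an arbitrarily small motion of the rod would open.

\end{document}
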